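\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{meta-thm}[theorem]{Meta-Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\ep{\varepsilon}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\G{{\mathcal G}}
\def\N{{\mathcal N}}
\def\R{{\mathcal R}}
\def\Lop{{\mathcal L}}
\def\Sop{{\mathcal S}}
\def\K{{\mathbf K}}
\def\complex{{\mathbb C}}
\def\integer{{\mathbb Z}}
\def\real{{\mathbb R}}
\def\torus{{\mathbb T}}

\begin{document}

\title[The damping threshold for response solutions]
{The damping threshold for response solutions of quasi-periodically forced wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
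We determine how much damping a semilinear wave equation needs in order to have
response solutions on every compact domain. If the quasi-periodic forcing has size
$\ep$, then for almost every frequency vector a damping coefficient $\ep^N$, with
$N$ arbitrary, is enough. This holds in any dimension and for any number of
frequencies.

We also prove that no weaker damping law is enough. For $d\ge100$ we construct a
closed Riemannian manifold and smooth forcings of size $\ep$ such that, when the
damping vanishes or is smaller than every power of $\ep$, the proportion of
frequency vectors in $[1,2]^d$ admitting a small response solution tends to zero.
The construction shows that the KAM theorem of Berti, Corsi and Procesi does not
extend from homogeneous spaces to all compact manifolds.
The existence proof combines a fixed point argument with an almost conserved
action. The obstruction is the Chern number of a bundle formed by resonant modes.
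\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a mechanical system is driven by a quasi-periodic force, the simplest motions
one can hope for are the \emph{response solutions}, which are quasi-periodic with
the frequency vector of the force. How their existence depends on friction is an
old question, raised for oscillators by Stoker \cite{Sto50} (see also
\cite{Mos65}). For wave equations, the literature has concentrated on the two ends
of the scale.

At one end, friction dominates. Periodic solutions of damped strings go back to
\cite{Rab67}. Strongly damped ODE's were studied by re-summation in
\cite{GBD05,GV20} and by a fixed point method in \cite{CCL13}. Calleja, Celletti,
Corsi and de la Llave \cite{CCCL17} carried the second method over to nonlinear
wave equations. We refer to \cite{WL20} for later developments, and to \cite{LR26}
for periodically forced systems with slow energy decay. A remarkable feature of
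\cite{CCCL17} is that geometry plays no role: every compact manifold and every
smooth bounded domain is allowed.

At the other end there is no friction, and one needs KAM theory. In higher
dimension, quasi-periodic solutions have been constructed on tori
\cite{Bou05,BB12} and, by Berti, Corsi and Procesi \cite{BCP15}, on compact Lie
groups and their homogeneous spaces. These proofs rest on arithmetic information
about the spectrum. The extension to an arbitrary compact manifold is posed as an
open problem in the introduction of \cite{BCP15}, with some doubt about its truth.

In this paper we ask how far the friction can be lowered before geometry starts to
matter. Let $\gamma$ be the damping coefficient and $\ep$ the size of the forcing.
A direct contraction argument requires $\gamma\gg\ep$. We show that the actual
threshold lies beyond all orders in $\ep$, and that it cannot be crossed. The work
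has two parts.
\begin{enumerate}
\item[a)] Constructing response solutions when $\gamma\ge\ep^N$.
\item[b)] Excluding them when the damping is weaker, by
\begin{enumerate}
\item[b1)] building a metric whose resonant modes form a prescribed graph;
\item[b2)] deriving from this graph a topological obstruction to solvability.
\end{enumerate}
\end{enumerate}

Part a) is short. As in \cite{CCCL17}, we correct an approximate solution by a
contraction. The additional ingredient is an almost conserved action, an operator
version of the invariant of \cite{LR69}, which needs no information on the gaps
between eigenvalues.

Part b) is the core of the paper. Its mechanism is the quantized pumping of
Thouless \cite{Tho83}, in the form found by Martin, Refael and Halperin
\cite{MRH17} (see also \cite{CMC19}): a system driven by two slow frequencies
transfers energy steadily between them if one of its bands has non-zero Chern
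number. This requires a drive which is strong compared with its frequencies,
whereas ours is weak and fast. We use long loops of resonant modes to turn the fast
frequencies into two very slow combinations. The sides of these loops are lattice
analogues of the channels of non-steep Hamiltonians \cite{Nek77}, and their
arrangement is a variant of Haldane's model \cite{Hal88}. Encoding a mechanism in
the metric of a high-dimensional manifold is in the spirit of \cite{Tao18}.

\subsection{Description of the main results}

We study the equation
\begin{equation}\label{wave}
\partial_{tt}u+\gamma\,\partial_tu-\Delta_xu+h(u,x)=\ep f(\omega t,x)\ ,
\end{equation}
which is model A of \cite{CCCL17}. (There $\ep$ stands for $1/\gamma$.) Informally,
we prove the following.

\begin{meta-thm}
A damping law $\gamma(\ep)$ guarantees small response solutions, for all domains,
all smooth forcings and almost all frequencies, if and only if it is bounded below
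by a power of $\ep$.
\end{meta-thm}

The setting is described in Sections~\ref{sec:model}--\ref{sec:overview} and the
theorems are stated in Section~\ref{sec:main}. Part a) occupies
Section~\ref{sec:existence}, and part b) Sections~\ref{sec:manifold}--\ref{sec:optimal}.
Three lemmas which do not involve the wave equation are proved in
Appendix~\ref{app}.

\section{The model and some preliminary assumptions}\label{sec:model}

We write $\torus=\real/2\pi\integer$. The variable $x$ ranges over a domain $\D$ of
dimension $\ell$, which can be

{\bf D1)} a closed Riemannian manifold;

{\bf D2)} a smooth bounded domain of $\real^\ell$, with Dirichlet or Neumann
boundary conditions.

\noindent The functions $f$ on $\torus^d\times\overline\D$ and $h$ on
$\real\times\overline\D$ are real and $C^\infty$. With $h'=\partial_uh$, we always
assume:
\begin{itemize}
\item[{\bf H1}] $h(0,x)=0$;
\item[{\bf H2}] the operator $\Lop=-\Delta_x+h'(0,x)$ has positive eigenvalues
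$\lambda_1\le\lambda_2\le\cdots$.
\end{itemize}
For the existence result we need a non-resonance condition on $\omega\in\real^d$.
\begin{itemize}
\item[{\bf NR}] There are $c>0$ and an integer $\tau\ge0$ such that
\[
\big|\omega\cdot k+\sqrt{\lambda_n}+\sqrt{\lambda_{n'}}\big|\ge c\,(1+|k|)^{-\tau}
\qquad\text{for all } k\in\integer^d,\ n,n'\ge1\ .
\]
\end{itemize}

\begin{remark}\label{rem:NR}
Almost every $\omega$ satisfies {\bf NR}. Indeed, for $\omega$ in a bounded set and
$k\neq0$, Weyl's law leaves $O(|k|^{2\ell})$ relevant pairs $(n,n')$. Each excludes
a set of measure $O(c|k|^{-\tau})$, so it suffices to take $\tau>2\ell+d$ and let
$c\to0$.
\end{remark}

\section{Formulation of the problem and overview of the method}\label{sec:overview}

Put $\partial_\omega=\omega\cdot\nabla_\theta$. We look for $u(t,x)=U(\omega t,x)$,
with $U$ real and satisfying the boundary conditions. Then \eqref{wave} becomes
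\begin{equation}\label{hull}
L_\gamma U+G(U)=\ep f\ ,
\end{equation}
where
\[
L_\gamma=\partial_\omega^2+\gamma\partial_\omega+\Lop\ ,\qquad
G(U)=h(U,x)-h'(0,x)U\ .
\]
We denote by $\|\cdot\|_s$ the norm of $H^s(\torus^d\times\D)$. The symbol
$O(\ep^\infty)$ means $O(\ep^N)$ for every $N$, and $a\simeq b$ means that $a/b$
lies between two positive constants.

Both parts of the paper concern the linearized operator $L_\gamma+V$, where
$V=V(\theta,x)$ is real and of size $\ep$. In part a) we show that its inverse on
$L^2$ has norm $O(1/\gamma)$, although $V$ may be much larger than $\gamma$. An
approximate solution of high order absorbs this polynomial loss.

In part b) we find functions $\Psi$ for which $(L_0+V)\Psi$ is smaller, by any
given power of $\ep$, than the part of $\Psi$ at frequencies below $\ep^{-d}$.
Testing the equation against $\Psi$ gives a necessary condition on the forcing,
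which a perturbation of size $O(\ep^\infty)$ can violate. The difficulty is to do
this with one metric and one forcing for nearly all $\omega$ in an open set. For
this reason the manifold has many conserved momenta, and each $\omega$ uses the
sector in which these momenta record the value of $\omega$.

\section{Precise statement of the results}\label{sec:main}

\begin{theorem}\label{thm:existence}
Assume {\bf NR} and fix an integer $N\ge1$. For every sufficiently large even $s$
and every bounded set $\mathcal F\subset C^\infty(\torus^d\times\overline\D)$ there
are $\ep_0,C>0$ such that, if
\[
f\in\mathcal F\ ,\qquad 0<\ep<\ep_0\ ,\qquad \ep^N\le\gamma\le1\ ,
\]
then \eqref{hull} has a solution with $\|U\|_s\le C\ep$. It is the only solution
with $\|U\|_s\le\sqrt\ep$, and it is linearly exponentially stable, with rate at
least $\gamma/C$.
\end{theorem}

The next theorem shows that the lower bound on $\gamma$ is optimal. We write
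$\Omega=[1,2]^d$.

\begin{theorem}\label{thm:non}
Let $d\ge100$ and $h(u,x)=u+u^2$. There exist a closed Riemannian manifold $\D=M$,
a function $f_0\in C^\infty(\torus^d\times M)$, an integer $s$ and a measurable,
almost everywhere positive function $r$ on $\Omega$ with the following property.

For every non-negative function $\bar\gamma(\ep)=O(\ep^\infty)$ there are forcings
$f_\ep$, with $f_\ep=f_0+O(\ep^\infty)$ in every $C^k$ norm, such that the measure of
\[
\C_\ep=\left\{\omega\in\Omega\ :\
\begin{array}{l}
\text{for some }\gamma\in[0,\bar\gamma(\ep)],\text{ equation \eqref{hull} with }f=f_\ep\\
\text{has a solution with }\|U\|_s\le r(\omega)
\end{array}\right\}
\]
tends to $0$ as $\ep\to0$.
\end{theorem}

Without damping, the same phenomenon occurs with data independent of $\ep$.

\begin{theorem}\label{thm:linear}
With $M$ and $f_0$ as above, there is a real $\chi\in C^\infty(\torus^d\times M)$
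such that the measure of the set of $\omega\in\Omega$ for which
\begin{equation}\label{linear}
\partial_\omega^2U-\Delta_xU+U=\ep\,(\chi-f_0U)
\end{equation}
has a solution with $\|U\|_1\le1$ tends to $0$ along the sequence $\ep=2^{-i}$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{BCP15} concerns
$\partial_\omega^2U-\Delta_xU+mU=\ep f(\theta,x,U)$, $m>0$, on a compact homogeneous
space. For almost every direction of $\omega$, it gives solutions tending to $0$ in
a high Sobolev norm, for a set of lengths $|\omega|$ of asymptotically \emph{full}
measure. Theorem~\ref{thm:linear} shows that this statement is false for general
compact manifolds. The normalization of $\omega$ is immaterial, since one can
rescale time, metric and mass together.
\end{remark}

Combining Theorems~\ref{thm:existence} and \ref{thm:non} gives the threshold.

\begin{cor}
For a function $\gamma:(0,1)\to[0,1]$ the following are equivalent.

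$(i)$ There is $N$ such that $\gamma(\ep)\ge\ep^N$ for all small $\ep$.

$(ii)$ For all $\D,d,h,s$, every family $f_\ep$ bounded in $C^\infty$ and almost
every $\omega$, equation \eqref{hull} with $\gamma=\gamma(\ep)$, $f=f_\ep$ has for
all small $\ep$ a solution $U_\ep$, and $\|U_\ep\|_s\to0$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:existence} and Remark~\ref{rem:NR} give $(i)\Rightarrow(ii)$. If
$(i)$ fails, there are $\ep_i\downarrow0$ with $\gamma(\ep_i)<\ep_i^{\,i}$. Apply
Theorem~\ref{thm:non} with $\bar\gamma=\gamma$ on this sequence and $\bar\gamma=0$
elsewhere. By $(ii)$, almost every $\omega\in\Omega$ would lie in $\C_{\ep_i}$ for
all large $i$, which is impossible.
\end{proof}

\begin{remark}
The bound $d\ge100$ and the dimension of $M$ (about $3\cdot10^4$ for $d=100$) are
not optimized. The optimality statement concerns the class of all domains and
$C^\infty$ data. We make no claim about the threshold in low dimension, for few
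frequencies, or for analytic data.
\end{remark}

\section{Proof of Theorem~\ref{thm:existence}}\label{sec:existence}

Let $|\cdot|_s$ be the norm of $H^s(\torus^d;L^2(\D))$. If $s$ is even,
$\|V\|_{C^s}\le1$, $0\le\gamma\le1$ and $(L_\gamma+V)U=F$, then
\begin{equation}\label{elliptic}
\|U\|_s\le C(|U|_s+\|F\|_s)\ .
\end{equation}
Indeed, elliptic regularity for $\Lop U=F-(\partial_\omega^2+\gamma\partial_\omega+V)U$
bounds $U$ in $H^{s-2i}_\theta H^{2i}_x$ in terms of $\|F\|_s$ and its norm in
$H^{s-2i+2}_\theta H^{2i-2}_x$, for $i=1,\dots,s/2$.

\subsection{Approximate solutions of any order}

Condition {\bf NR}, used with $n=n'$ and $\pm2k$, gives
$|\lambda_n-(\omega\cdot k)^2|\ge c'(1+|k|)^{-\tau}$. This bounds from below the
modulus of the eigenvalues of $L_\gamma$. Hence
$\|L_\gamma^{-1}F\|_s\le C\|F\|_{s+\tau}$, uniformly in $\gamma\in[0,1]$.

Set $U^0=0$ and $U^{i+1}=L_\gamma^{-1}(\ep f-G(U^i))$. Since $G$ vanishes to second
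order, induction gives $U^i=O(\ep)$ and $U^{i+1}-U^i=O(\ep^{i+1})$ in every $H^s$.
Therefore, for $i\ge1$ and in every $H^s$,
\begin{equation}\label{approx}
L_\gamma U^i+G(U^i)-\ep f=G(U^i)-G(U^{i-1})=O(\ep^{i+1})\ .
\end{equation}

\subsection{Bounds on the linearized operator}

\begin{lemma}\label{lem:action}
Assume {\bf NR} and fix $N$. There are $r,\delta_0,C$ with the following property.
Let $V$ be real, $\|V\|_{C^r}\le\delta\le\delta_0$ and $\delta^N\le\gamma\le1$. For
the solutions of
\[
\ddot v+\gamma\dot v+\Lop v+V(\theta+\omega t,\cdot)v=0
\]
the quantity $\mathcal E=\|\Lop^{1/4}v\|^2+\|\Lop^{-1/4}\dot v\|^2$ satisfies
$\mathcal E(t)\le Ce^{-\gamma t/C}\mathcal E(0)$, $t\ge0$. Moreover $L_\gamma+V$ is
invertible on $L^2$, and the inverse has norm at most $C/\gamma$.
\end{lemma}

\begin{proof}
It is enough to prove the decay for real solutions of the Galerkin truncations,
with uniform constants. Thus $\Lop$ and $V(\theta)$ may be treated as real
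symmetric matrices.

For $V=0$ the decay follows mode by mode from the Lyapunov function
$\dot v_n^2+\lambda_nv_n^2+c\gamma v_n\dot v_n$, with $c$ small. By Gronwall's
inequality it persists when $\gamma\ge C_1\delta$, with $C_1$ large. Assume then
$\gamma\le C_1\delta$. The function $w=e^{\gamma t/2}v$ solves
$\ddot w+(\Lop+W)w=0$, where $W=V-\gamma^2/4=O(\delta)$.

We solve approximately the Riccati equation $i\partial_\omega Z-Z^2+\Lop+W=0$. Let
$Y=\mathcal TF$ denote the solution of
$-i\partial_\omega Y+\Lop^{1/2}Y+Y\Lop^{1/2}=F$, that is,
\[
(\omega\cdot k+\Lop^{1/2})\hat Y_k+\hat Y_k\Lop^{1/2}=\hat F_k\ .
\]
By \cite{BDM83}, if $A_1,A_2$ are Hermitian and their spectra are at distance $a$,
then $\|Y\|\le Ca^{-1}\|A_1Y-YA_2\|$ in operator norm, with $C$ absolute. So
{\bf NR} makes $\mathcal T$ bounded from $C^{m+\tau+d+1}$ to $C^m$, as functions of
$\theta$. It preserves complex symmetric matrices.

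Put $Y_0=0$, $Y_{j+1}=\mathcal T(W-Y_j^2)$ and $Z=\Lop^{1/2}+Y_N$. If $r$ is large,
then $Y_j=O(\delta)$ and $Y_j-Y_{j-1}=O(\delta^j)$ for $j\le N$. Hence
\[
E:=i\partial_\omega Z-Z^2+\Lop+W=Y_{N-1}^2-Y_N^2=O(\delta^{N+1})\ .
\]
Write $Z=Z_1+iZ_2$ and $E=E_1+iE_2$ with real symmetric parts, so that
$E_2=\dot Z_1-Z_1Z_2-Z_2Z_1$. The vector $a=\dot w-iZw$ satisfies $\dot a=-iZa-Ew$.
The action
\[
\mathcal I=\langle a,Z_1^{-1}a\rangle
=\|Z_1^{-1/2}(\dot w+Z_2w)\|^2+\|Z_1^{1/2}w\|^2
\]
is comparable to $e^{\gamma t}\mathcal E$, and
\[
\dot{\mathcal I}=-\langle Z_1^{-1}a,E_2Z_1^{-1}a\rangle
-2\operatorname{Re}\langle Z_1^{-1}a,Ew\rangle
\le C\delta^{N+1}\mathcal I\le\tfrac\gamma2\,\mathcal I\ .
\]
This proves the decay.

Duhamel's formula, integrated from $t=-\infty$ along the lines $\theta+\omega t$,
now gives a right inverse of $L_\gamma+V$ on $L^2$, of norm at most $C/\gamma$. The
adjoint operator is obtained by changing $\omega$ into $-\omega$, so it is onto as
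well. Hence $L_\gamma+V$ is injective.
\end{proof}

\subsection{Existence of the fixed point}

We use Lemma~\ref{lem:action} with $\delta=\ep^{1/3}$ and $3N$ in place of $N$, and
take $s>r+(d+\ell)/2$. Let $J=N(s+1)$, $U^*=U^{2J+1}$ and $V=h'(U^*,x)-h'(0,x)$.
Differentiating $(L_\gamma+V)U=F$ in $\theta$ gives $|U|_s\le C\gamma^{-s-1}|F|_s$.
By \eqref{elliptic}, the norm of $(L_\gamma+V)^{-1}$ on $H^s$ is at most $C\ep^{-J}$.

The function $U^*+w$ solves \eqref{hull} when $w$ is a fixed point of
\[
w\mapsto-(L_\gamma+V)^{-1}\big[L_\gamma U^*+G(U^*+w)-Vw-\ep f\big]\ .
\]
On the ball $\|w\|_s\le\ep^{J+1}$ this map has size $O(\ep^{J+2})$, by
\eqref{approx}, and Lipschitz constant $O(\ep)$. So it has a fixed point.

The difference of two solutions in the ball $\|U\|_s\le\sqrt\ep$ is annihilated by
an operator $L_\gamma+V$ with $\|V\|_{C^r}\le C\sqrt\ep\le\delta$. It vanishes by
Lemma~\ref{lem:action}, which also gives the linear stability. \qed

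\section{Optimality of the results: construction of the manifold}\label{sec:manifold}

From now on $d\ge100$, $q=2d+1$, $\omega\in\Omega$, and $R$ is a large power of $2$.
Constants never depend on $R$.

\subsection{A finite graph and the forcing}

Take two vertices $v_+,v_-$ and five oriented \emph{arcs}: a loop at each vertex,
and three arcs from $v_+$ to $v_-$. Divide each arc into five edges. This gives a
simple oriented graph $\G$ with $p=22$ vertices and no triangles. To each edge $e$
we attach $n_e\in\integer^2$ and $\zeta_e\in\{1,\pm i\}$ as follows.
\begin{itemize}
\item The last edge of the loop at $v_\pm$ has $n_e=(1,0)$ and $\zeta_e=\mp i$.
\item The last edges of the other three arcs have $\zeta_e=1$ and, respectively,
$n_e=(0,0),(1,0),(0,1)$.
\item All remaining edges have $n_e=0$ and $\zeta_e=1$.
\end{itemize}
Let $\mathbf e_1,\dots,\mathbf e_{d-1},-\mathbf e_d$ be the canonical basis of
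$\integer^d$ (note the sign). Define
\[
l_{e,a}=(n_e)_1\mathbf e_a\ ,\quad l_{e,d+a}=(n_e)_2\mathbf e_a\quad(1\le a\le d)\ ,
\qquad l_{e,q}=0\ ,
\]
and let $\zeta_{e,a}=1$ for $a<q$, $\zeta_{e,q}=\zeta_e$.

Let $\B=(S^{2p-1})^q$. The $a$-th unit sphere has complex coordinates $z_{a,v}$,
indexed by the vertices of $\G$. On $\torus^d\times\B$ we consider the functions
\begin{equation}\label{Vrho}
V_\rho=2\operatorname{Re}\sum_{e=(v,w)}\sum_{a=1}^q
\rho_{e,a}\,\zeta_{e,a}\,e^{il_{e,a}\cdot\theta}z_{a,w}\bar z_{a,v}\ .
\end{equation}
We call $\rho$ \emph{admissible} if its entries are positive and
$\max\rho\le(1+\frac1{100q})\min\rho$. The forcing $f_0$ is $V_\rho$ with
$\rho\equiv1$.

\subsection{The resonant set}

Apply Lemma~\ref{lem:lattice}, with $\alpha=\omega$, to the two vectors orthogonal to
$\omega$ whose first $d-1$ coordinates are $R(1,1,\dots,1)$ and $R(2,1,\dots,1)$.
For almost every $\omega$ and all large $R$, we obtain odd integers
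$K_1,\dots,K_{2d}\in[R/2,3dR]$, chosen measurably in $\omega$, such that the map
\[
\K n=\sum_{a=1}^d(n_1K_a+n_2K_{d+a})\,\mathbf e_a\ ,\qquad n\in\integer^2\ ,
\]
satisfies
\begin{equation}\label{Kbounds}
|\K n|\ge cR|n|\ ,\quad |\omega\cdot\K n|\le2R^{-70}|n|\ ,\quad
|\omega\cdot\K(1,0)|\ge c(\omega)R^{-d}\ .
\end{equation}
We put $K_q=R+1$. Notice that $\sum_aK_al_{e,a}=\K n_e$.

We consider integer arrays $j=(j_{a,v})$ whose rows $j_a$ have sums $K_a$. For an
edge $e=(v,w)$, the \emph{segment} $I_{e,a}$ consists of the arrays with
\[
j_a=(K_a-m)\delta_v+m\delta_w\ ,\quad 0\le m\le K_a\ ,\qquad
j_{a'}=\begin{cases}K_{a'}\delta_w\ ,&a'<a\ ,\\ K_{a'}\delta_v\ ,&a'>a\ ,\end{cases}
\]
where $\delta_v$ is a coordinate vector. Consecutive points of a segment are joined
by a \emph{bond}. Let $\Gamma$ be the union of the segments. It is a subdivision of
$\G$, with $O(R)$ points, in which $e$ is replaced by $I_{e,1},\dots,I_{e,q}$. We
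will use two properties.

{\bf G1)} Disjoint segments are at distance at least $cR$. Two points of $\Gamma$ at
bounded distance are joined in $\Gamma$ by a path of bounded length.

{\bf G2)} If two points of $\Gamma$ differ by moving one unit of row $a$ along $e$,
they are consecutive points of $I_{e,a}$. Otherwise they would be neighbours of a
common endpoint of two segments, and $\G$ would contain a triangle.

Let $k_0=\Lambda R\,\mathbf e_1$, with an integer $\Lambda$ fixed below. Put
$k(j)=k_0$ at the points of $\Gamma$ corresponding to vertices of $\G$. At the other
points of $I_{e,a}$ put
\[
k(j)=k_0+\sum_{a'<a}K_{a'}l_{e,a'}+m\,l_{e,a}\ .
\]
The set of \emph{resonant sites} is
\[
\tilde\Gamma=\{(j,k(j)+\K n)\,:\,j\in\Gamma,\ n\in\integer^2\}\ .
\]
If we cross a bond of $I_{e,a}$ forwards and add $l_{e,a}$ to $k$, we stay in
$\tilde\Gamma$. The index $n$ does not change, except across the last bond of $e$,
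where it increases by $n_e$.

\subsection{The dispersion relation}

Let $\mathcal Y$ be the compact set of points $y=((y_{a,v}),\omega)$ with
$y_{a,v}\ge0$, $\bar y_a:=\sum_vy_{a,v}\in[\frac12,3d]$ and $\omega\in\Omega$. We
define two smooth functions near $\mathcal Y$, independent of $R$.

Each endpoint of a segment has rows $j_a=K_a\delta_{v_a}$ for some
$\mathbf v=(v_1,\dots,v_q)$. There $k(j)-k_0=k_{\mathbf v}(K_1,\dots,K_q)$, for a
fixed linear map $k_{\mathbf v}$. Summing over these endpoints, set
\[
\mathfrak m(y)=\Lambda\omega_1+\sum_{\mathbf v}
\omega\cdot k_{\mathbf v}(\bar y_1,\dots,\bar y_q)\prod_{a=1}^q\frac{y_{a,v_a}}{\bar y_a}\ .
\]
On each segment, $R\,\mathfrak m(j/R,\omega)$ is affine and equals $\omega\cdot k(j)$
at both ends. The function $k(j)$ is affine too, apart from the jump $\K n_e$ at the
end of $e$. By \eqref{Kbounds},
\begin{equation}\label{match}
R\,\mathfrak m(j/R,\omega)=\omega\cdot k(j)+O(R^{-70})\ ,\qquad j\in\Gamma\ .
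\end{equation}

Next let $\N=\prod_{e,a}\N_{e,a}$, where $\N_{e,a}(y)$ is the sum of the squares of
those coordinates $y_{a',v}$ which vanish identically on $I_{e,a}$. Then $\N\ge0$,
and $\N(j/R,\omega)=0$ for $j\in\Gamma$. Moreover
\begin{equation}\label{penalty}
\N(j/R,\omega)\ge cR^{-10}\qquad\text{if } j\ge0,\ j\notin\Gamma\ .
\end{equation}
Indeed each factor is then at least $R^{-2}$. By {\bf G1}, the factors below a small
constant belong to segments with a common endpoint, and there are at most five of
them.

Put $\Lambda_1=100d^3$ and $F=\mathfrak m^2-\Lambda_1$. Fix $\Lambda$ so large that
$\mathfrak m\ge3$ and $F\ge3$ on $\mathcal Y$. We apply Lemma~\ref{lem:program} to
$F$ and $\N$, with $\kappa\ge200q$. It provides a flat torus $\Sigma$ and operators
\[
\Sop_{y,\hbar}=-\hbar^2\Delta_\Sigma+\kappa|y-\iota|^2+\sum_{i=0}^{41}\hbar^iW_i
\]
with lowest eigenvalue $F(y)+\hbar\N(y)+O(\hbar^{42})$. Here $\iota$, $W_0\ge1$ and
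the other $W_i$ are smooth functions on $\Sigma$.

\subsection{The metric}

Let $M_0=\B\times\Sigma\times\torus\times(\torus^d)^{d+45}$. By a \emph{momentum} we
mean $-i$ times the generator of a rotation. Let $\mathsf J=(\mathsf J_{a,v})$ be the
momenta of the rotations of the $z_{a,v}$, and $\mathsf R$ that of the factor
$\torus$. The factors $\torus^d$ have vector momenta, which we call
\[
\mathsf o_1,\dots,\mathsf o_d\ ,\qquad \mathsf c_1,\dots,\mathsf c_{41}\ ,\qquad
\mathsf t_1,\dots,\mathsf t_4\ .
\]
Fix $\alpha\in[1,2]^d$ satisfying Lemma~\ref{lem:lattice} and put
$\mathsf Y=(\mathsf J,\alpha\cdot\mathsf o_1,\dots,\alpha\cdot\mathsf o_d)$. Define
\begin{equation}\label{Adef}
\begin{split}
\A&=-b\Delta_\B-(b_0b)^2\Delta_\Sigma+\kappa|\mathsf Y-\iota\mathsf R|^2+W_0\mathsf R^2
+\sum_{i=1}^{41}W_i\,\mathsf R\,(\alpha\cdot\mathsf c_i)+\mathsf S\ ,\\
\mathsf S&=\sum_{i=1}^d|\mathsf o_i|^2+C_*\sum_{i=1}^{41}|\mathsf c_i|^2
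+\sum_{l=1}^d\alpha_l\sum_{i=1}^4\mathsf t_{i,l}^2\ .
\end{split}
\end{equation}
Since $W_0\ge1$, we can fix $C_*$ so that $\A$ is elliptic. The constant $b_0$ is
large in terms of $d$ and the constants of Lemma~\ref{lem:program}(c), as required in
the proof of Lemma~\ref{lem:chern}. The parameter $b\in[1,2]$ is chosen last, in
Lemma~\ref{lem:isolation}.

The quadratic form of $\A$ is $\int|du|_{\mathsf g_0}^2\,d\mathsf m$, where
$\mathsf m$ is the product measure and $\mathsf g_0$ is a Riemannian metric. Write
the volume of $\mathsf g_0$ as $e^{\varphi}\mathsf m$, and set
\[
M=M_0\times\torus\ ,\qquad \mathsf g=\mathsf g_0+e^{-2\varphi}d\vartheta^2\ .
\]
The volume of $\mathsf g$ is $d\mathsf m\,d\vartheta$. Hence $-\Delta_M=\A$ on
functions independent of $\vartheta$. This is the manifold of
Theorem~\ref{thm:non}, and from now on $\Lop=1-\Delta_M$.

\subsection{The sector attached to a frequency}

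Given $\omega$ and $R$, we assign values to the momenta. We take $\mathsf R=R$ and
$\sum_v\mathsf J_{a,v}=K_a$. By Lemma~\ref{lem:lattice} we can choose integer vectors
with $|\mathsf o_i|\le R$, $|\mathsf c_i|=o(R)$ and
\[
\alpha\cdot\mathsf o_i=R\omega_i+O(R^{-70})\ ,\qquad
\alpha\cdot\mathsf c_i=R\hbar^i+O(R^{-70})\ ,\qquad \hbar:=b_0b/R\ .
\]
Finally we choose the $\mathsf t_i$ so that
\[
1+b\sum_aK_a(K_a+2p-2)+\mathsf S=\Lambda_1R^2+O(R^{-70})\ .
\]
This is possible because the last term of $\mathsf S$ has to approximate a number
$T\in[R^2,\Lambda_1R^2]$. Lemma~\ref{lem:lattice}, applied to $T\alpha/|\alpha|^2$,
gives a suitable integer vector with positive entries, and each entry is a sum of
four squares.

The functions independent of $\vartheta$ with these momenta form the \emph{sector}.
It is invariant under $\Lop$ and under multiplication by the $z_{a,w}\bar z_{a,v}$. On
its subspace $\mathsf J=j$, the operator $\Lop$ is
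\begin{equation}\label{Lj}
\Lop_j=b\,\mathsf B_j+R^2(\Sop_{y,\hbar}+\Lambda_1)+O(R^{-69})\ ,\qquad y=(j/R,\omega)\ .
\end{equation}
The error is a function on $\Sigma$, and $\mathsf B_j$ is the restriction of
$-\Delta_\B-\sum_aK_a(K_a+2p-2)$.

Decompose into harmonic polynomials of bidegrees $(K_a+r_a,r_a)$. One sees that the
eigenvalues of $\mathsf B_j$ have the form $\sum_a4r_a(K_a+r_a+p-1)$ with integers
$r_a\ge0$. The non-zero ones exceed $R$, and only $O(1)$ distinct values lie below
$CR$. Zero is an eigenvalue exactly when $j\ge0$, and then it is simple, with
eigenfunction $z^j$.

For $j\in\Gamma$ let $\Phi_j$ be the normalized lowest eigenfunction of $\Lop_j$. It
is the product of $z^j/\|z^j\|$, a positive normalized function $\psi_j$ on $\Sigma$,
and a fixed exponential on the tori. By \eqref{match} and \eqref{Lj},
\begin{equation}\label{ground}
\Lop\Phi_j=\big(\mu_j^2+O(R^{-40})\big)\Phi_j\ ,\qquad
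\mu_j:=\omega\cdot k(j)\in[2R,CR]\ .
\end{equation}
Thus the modes $e^{ik\cdot\theta}\Phi_j$ with $(j,k)\in\tilde\Gamma$ are resonant as
long as $\omega\cdot\K n$ is small. We now check that no other mode near them is.

\begin{lemma}\label{lem:isolation}
There is $b\in[1,2]$ such that the following holds for almost every $\omega$, every
$r$ and all $R\ge R_0(\omega,r)$. Let $(j,k)$ be within distance $r$ of a point
$(j',k(j')+\K n)\in\tilde\Gamma$ with $|\omega\cdot\K n|\le R^{-13}$. Then all
eigenvalues $\lambda$ of $\Lop_j$ satisfy
\[
|\lambda-(\omega\cdot k)^2|\ge R^{-11}\ ,
\]
with the exception of the lowest one when $(j,k)\in\tilde\Gamma$.
\end{lemma}

\begin{proof}
First let $j\in\Gamma$, let $\lambda$ be the lowest eigenvalue, and let
$(j,k)\notin\tilde\Gamma$. By {\bf G1}, $k=k(j)+\K n'+l$ with $l\ne0$ and
$|l|+|n'-n|\le Cr$. If $\omega$ is rationally independent, \eqref{ground} gives
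$|\lambda-(\omega\cdot k)^2|\ge cR$.

In the other cases put $k'=k-\K n$. Replacing $k$ by $k'$ changes $(\omega\cdot k)^2$
by $O(R^{-12})$. There are $O(R)$ pairs $(j,k')$, and they do not depend on $b$. Up to
$O(R^{-40})$, the eigenvalues of $\Lop_j$ are
\[
\lambda(b)=b\varsigma+R^2\big(\mathfrak m(y)^2+\hbar\N(y)+E_i-E_0\big)\ ,
\]
where $\varsigma$ is an eigenvalue of $\mathsf B_j$ and $E_i$ one of $\Sop_{y,\hbar}$.
Since $(\omega\cdot k')^2=R^2\mathfrak m(y)^2+O(R)$, Lemma~\ref{lem:program}(b) shows
that only $O(1)$ pairs $(\varsigma,i)$ can bring $\lambda(b)$ within distance $1$ of
$(\omega\cdot k')^2$. For these, $\lambda(b)$ is Lipschitz and almost everywhere
\[
\lambda'(b)=\varsigma+b_0R\,\N(y)+b_0R\,\partial_\hbar(E_i-E_0)\ge cR^{-9}\ .
\]
Indeed the three terms are non-negative, and either $\varsigma>R$, or $i\ge1$, or
\eqref{penalty} applies.

Hence the set of $b$ for which some $|\lambda(b)-(\omega\cdot k')^2|$ is less than
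$2R^{-11}$ has measure $O(R\cdot R^{-2})$. This is summable over powers of $2$. By the
Borel--Cantelli lemma and Fubini's theorem, almost every $b$ has the required
property.
\end{proof}

\section{Optimality of the results: proof of Theorems~\ref{thm:non} and \ref{thm:linear}}
\label{sec:optimal}

Let $P$ be the orthogonal projection of $L^2(\torus^d\times M)$ on the span of the
modes $e^{ik\cdot\theta}\Phi_j$, $(j,k)\in\tilde\Gamma$. Using the indices $(n,j)$, we
identify its range with $\ell^2(\integer^2;\complex^\Gamma)$. An operator on this space
commuting with translations has a matrix symbol depending on $\phi\in\torus^2$. If the
symbol is Hermitian and invertible, its negative spectral subspaces form a vector
bundle over $\torus^2$, the \emph{negative bundle}. A continuous congruence
$\mathcal H\mapsto S^*\mathcal HS$ does not change the isomorphism class of this bundle.

\subsection{The Chern number}

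\begin{lemma}\label{lem:chern}
Let $\rho$ be admissible and $R$ large. Then $PV_\rho P$ commutes with translations,
its symbol satisfies $\|\mathcal H(\phi)^{-1}\|\le CR^{15/2}$, and its negative bundle
has Chern number $\pm1$.
\end{lemma}

\begin{proof}
By {\bf G2}, the only non-zero entries are along bonds. On $S^{2p-1}$ the squared norm
of $z^j$ is proportional to $j!/(p-1+|j|)!$. So the entry for the bond $m\to m+1$ of
$I_{e,a}$ is $\zeta_{e,a}\,\rho_{e,a}\,c_m\,o_m$, where
\[
c_m=\frac{\sqrt{(m+1)(K_a-m)}}{K_a+p}\ ,\qquad o_m=\langle\psi_j,\psi_{j'}\rangle\ ,
\]
and $j,j'$ are the ends of the bond. In the symbol, the last bond of $e$ has the extra
factor $e^{in_e\cdot\phi}$.

The error in \eqref{Lj} changes $\psi_j$ by $O(R^{-70})$, because the lowest gap of
$R^2\Sop_{y,\hbar}$ is at least $cR$. Lemma~\ref{lem:program}(c) then gives
$0\le1-o_m\le C/(b_0R)$, with $C$ independent of $b_0$. An arc has at most $15qdR$
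bonds. Since $b_0$ is large, $\sum|\log o_m|\le1/20$ on each arc.

Each arc has an odd number $5\sum_aK_a$ of bonds. Call its entries
$\tau_0,\dots,\tau_{2J}$. Let $T$ be the restriction of $\mathcal H$ to
$\Gamma\setminus\{v_+,v_-\}$. It does not depend on $\phi$, and it is a direct sum of
five paths, each with $2J$ points. Solving the recursion along a path shows that $T$ is
invertible, that $T^{-1}$ has zero diagonal, and that its non-zero entries have moduli
\[
\exp\sum_{i=i_1}^{i_2}(-1)^i\log|\tau_i|\ ,\qquad i_1\le i_2\ \text{odd}\ .
\]

We estimate these alternating sums. The factors $\rho_{e,a}$ and $o_m$ contribute
$O(1)$. On a segment, $-\log c_m$ is positive, at most $\frac12\log R+O(1)$, and has two
intervals of monotonicity. So a part of a segment contributes at most $\log R+O(1)$ in
modulus. For a whole segment,
\[
\prod_{m=0}^{K_a-1}c_m^{(-1)^m}=\frac{K_a!!}{(K_a-1)!!\,(K_a+p)}\simeq R^{-1/2}\ .
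\]
Consecutive segments enter with opposite signs, because the $K_a$ are odd. Hence the
entries of $T^{-1}$ are $O(R^{5/2})$, and $\|T^{-1}\|\le CR^{7/2}$.

Let $\mathfrak h(\phi)$ be the Schur complement of $T$, a $2\times2$ matrix. Each arc
contributes to it the entry
\[
(-1)^J\frac{\tau_0\tau_2\cdots\tau_{2J}}{\bar\tau_1\bar\tau_3\cdots\bar\tau_{2J-1}}
\]
from its initial to its final vertex, together with the adjoint entry. The numbers
$c_m$ are the same on the five arcs, and $\zeta_e^{K_q}=\zeta_e$ since $K_q\equiv1$
mod $4$. By admissibility, the factors $\rho_{e,a}$ contribute $\min\rho$ times a number
in $[e^{-1/20},e^{1/20}]$. Therefore
\[
\mathfrak h(\phi)=\tau_*\begin{pmatrix}2t_+\sin\phi_1&\overline{c(\phi)}\\
c(\phi)&-2t_-\sin\phi_1\end{pmatrix},\qquad
c(\phi)=t_0+t_1e^{i\phi_1}+t_2e^{i\phi_2}\ ,
\]
with $\tau_*$ real, $|\tau_*|\simeq R^{-1/2}$, and the five numbers $t$ in
$[e^{-1/10},e^{1/10}]$.

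Since $t_0,t_1,t_2$ are the sides of a non-degenerate triangle, $c$ has exactly two
zeros $\pm\phi^*$. They are non-degenerate, and $\sin\phi_1^*\ne0$. By compactness,
$\det\mathfrak h\le-\tau_*^2/C$, so $\|\mathfrak h^{-1}\|\le CR^{1/2}$. The block
inversion formula gives $\|\mathcal H^{-1}\|\le CR^{7+1/2}$.

Finally, $\mathcal H$ is congruent to $\mathfrak h\oplus T$, and $T$ is constant. So the
Chern number is that of $\mathfrak h$. Up to sign, this is the degree of the map
$\torus^2\to S^2$ given by the direction of
$(\operatorname{Re}c,\operatorname{Im}c,(t_++t_-)\sin\phi_1)$. The north pole has exactly
one preimage, which is a regular point.
\end{proof}

\subsection{An approximate cokernel}

We use the norms $\|U\|_s=\|(\Lop-\Delta_\theta)^{s/2}U\|_{L^2}$. Let $\pi_N$ be the
spectral projection of $\Lop-\Delta_\theta$ on $[0,N^2]$. By a \emph{polynomial} we mean
a polynomial in the $e^{\pm i\theta_l}$ and the $z_{a,w}\bar z_{a,v}$.

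\begin{proposition}\label{prop:cokernel}
The following holds for almost every $\omega\in\Omega$. Let $A\ge2$ be an integer and
$\rho$ admissible. Let $V=\ep V_\rho+O(\ep^2)$ be real polynomials of degree bounded
independently of $\ep$. Then for all small $\ep$ there is $\Psi$ with
\begin{equation}\label{Psi}
\|\Psi\|_0\le1\ ,\qquad \|(L_0+V)\Psi\|_{-1}\le\ep^{A-1}\ ,\qquad
\|\pi_{\ep^{-d}}\Psi\|_0\ge\ep^{A/2+1}\ .
\end{equation}
\end{proposition}

\begin{proof}
Choose $R$ with $(2R)^{-20}<\ep\le R^{-20}$, and work with functions of $\theta$ taking
values in the sector. Constants may depend on $\omega$, $A$ and the family $V$. The
operator $L_0$ acts as $\Lop_j-(\omega\cdot k)^2$ at the site $(j,k)$. Multiplication by
$V$ moves $(j,k)$ by at most a constant $r_V$.

\emph{Elimination of the non-resonant modes.} Let $Q=1-P$. Consider the sites within
distance $(3A+1)r_V$ of the part of $\tilde\Gamma$ where $|\omega\cdot\K n|\le\ep$.
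Define $\R=(QL_0Q)^{-1}Q$ on these sites and $\R=0$ on the others. By
Lemma~\ref{lem:isolation}, $\|\R\|\le R^{11}$, so $\|\R V\|\le\ep^{1/3}$. Let $\Phi$ be in
the range of $P$ and supported in $|\omega\cdot\K n|\le\ep/2$. A telescoping sum shows that
$\Psi=\sum_{i=0}^{3A}(-\R V)^i\Phi$ satisfies
\begin{equation}\label{schur}
(L_0+V)\Psi=\Big(L_0+PV\sum_{i=0}^{3A}(-\R V)^iP\Big)\Phi+QV(-\R V)^{3A}\Phi\ .
\end{equation}
By \eqref{ground}, on the strip $|\omega\cdot\K n|\le\ep$ the operator in parentheses is
\[
-2\mu_j\,\omega\cdot\K n+\ep PV_\rho P+B_1\ ,\qquad \|B_1\|\le C\ep^2R^{11}\ .
\]
We compress $B_1$ to the strip and extend it by zero. It is self-adjoint, and it has
bounded range in $n$ by \eqref{Kbounds}. The compression does not affect $B_1\Phi$.

\emph{The slow system.} Let $\mathsf D$ be multiplication by $(R/2\mu_j)^{1/2}\in[c,\frac12]$.
Set
\[
H_*=\mathsf DPV_\rho P\mathsf D\ ,\qquad B=\ep^{-1}\mathsf DB_1\mathsf D\ ,\qquad
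\xi=\nu\cdot n:=-\ep^{-1}R\,\omega\cdot\K n\ .
\]
We apply Lemma~\ref{lem:pump} with $g=R^{-8}$ and $\beta=\ep^A$. The hypotheses on $H_*$
follow from Lemma~\ref{lem:chern}. Moreover
\[
\|B\|\le CR^{-9}\le g\ ,\qquad cR^{21-d}\le|\nu|\le CR^{-49}\le g^6\ ,\qquad
g^{3A}\le\beta\le g^5\ .
\]
Let $\psi$ and $\eta$ be as in that lemma, and take $\Phi=\mathsf D\psi$. It is supported in
$|\omega\cdot\K n|\le C\ep/R$, and $\|\Psi\|_0\le2\|\Phi\|_0\le1$.

The first term on the right of \eqref{schur} is $\ep\mathsf D^{-1}(H_*+B+\xi)\psi$. On
$\tilde\Gamma$ we have $|\eta|\le|n|\le C(1+|k|)$, so $\|\mathsf D^{-1}\eta\psi\|_{-1}\le C$.
Hence
\[
\|(L_0+V)\Psi\|_{-1}\le C\ep\beta g^{-3}+C\ep^{A+1}\le C\ep^{A-1/5}\le\ep^{A-1}\ .
\]

On the part of the support of $\psi$ where $|\eta|\le g^{-3}$, we have
$|n|\le g^{-3}+C/|\nu|$, so $|k|\le CR^{d-20}$. The corresponding modes are eigenfunctions of
$\Lop-\Delta_\theta$ in the range of $\pi_{\ep^{-d}}$. Since $P\Psi=\Phi$, we get
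$\|\pi_{\ep^{-d}}\Psi\|_0\ge c\sqrt\beta\ge\ep^{A/2+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

Take $V=\ep f_0$. For given $A$ and $\ep$, the set of $\omega$ for which \eqref{Psi} has a
solution is closed, by weak compactness. For fixed $A$ its measure tends to $1$. So, with
$\ep_i=2^{-i}$, we can choose a non-decreasing sequence $16\le A_i\to\infty$ such that the
corresponding sets $\Omega_i$ have measure tending to $1$.

Let $\chi$ be a series in a real orthonormal eigenbasis of $\Lop-\Delta_\theta$, with
independent centred Gaussian coefficients. A basis element is given standard deviation
$\ep_i^{A_i/4}$, where $i$ is the first index for which it lies in the range of
$\pi_{\ep_i^{-d}}$. Since $A_i\to\infty$, the function $\chi$ is almost surely smooth.

Let $\omega\in\Omega_i$. If \eqref{linear} with $\ep=\ep_i$ has a solution with
$\|U\|_1\le1$, testing against $\Psi$ gives $|\langle\chi,\Psi\rangle|\le\ep_i^{A_i-2}$. The
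real or the imaginary part of $\langle\chi,\Psi\rangle$ is Gaussian with standard deviation at
least $\frac12\ep_i^{3A_i/4+1}$. So this event has probability at most
$C\ep_i^{A_i/4-3}\le C\ep_i$. By Fubini's theorem, the measures of the sets of such
$\omega\in\Omega_i$ are almost surely summable in $i$. \qed

\subsection{An a priori estimate}

For the nonlinear equation we must show that any small solution is very close to the
perturbative one. Let $D=d+\dim M$, so that $\pi_N$ has rank $O(N^D)$. Fix $s=16(D+1)$. For real
$V$ with $\|V\|_\infty\le1$ put
\[
\Theta(\omega,V)=1+\sup_{N=1,2,4,\dots}N^{-D-1}\big\|(\pi_N(L_0+V)\pi_N)^{-1}\big\|\ .
\]
If $\|w\|_s\le2$, interpolation and the Sobolev embedding give
\begin{equation}\label{interp}
\|w\|_\infty+\|w\|_1\le C\|w\|_0^{3/4}\ .
\end{equation}

\begin{lemma}\label{lem:apriori}
$(a)$ There is $c_0\in(0,1)$ such that, if $\|w\|_s\le2$ and $\|w\|_0\le c_0\Theta^{-2}$, then
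\[
\|w\|_0^{9/8}\le C\Theta\,\|(L_0+V)w+w^2\|_0\ .
\]

$(b)$ Let $\Omega'\subset\Omega$ be closed and meet every ray from the origin in at most $J$
intervals. Let $V$ be $C^1$ in $\omega$, with $\|V\|_\infty+\|\nabla_\omega V\|_\infty$
sufficiently small on $\Omega'$. Then $\Theta>T\ge2$ on a subset of $\Omega'$ of measure at most
$CJ/T$.
\end{lemma}

\begin{proof}
$(a)$ Let $a=\|w\|_0>0$ and choose a power of two $N$ with
$a^{-1/8}\le N^{D+1}\le Ca^{-1/8}$. Then $\|(1-\pi_N)w\|_0\le2a^2$, and
$\|w^2\|_0\le Ca^{7/4}$ by \eqref{interp}. Since $\pi_N$ commutes with $L_0$,
\[
a\le C\Theta a^{-1/8}\big(\|(L_0+V)w+w^2\|_0+a^{7/4}\big)\ .
\]
The term $C\Theta a^{13/8}$ is at most $a/2$ if $c_0$ is small.

$(b)$ We use eigenvalue variation, as in \cite{BB12}. Write $\omega=t^{-1/2}\bar\omega$ with
$|\bar\omega|=1$. The $t$-derivative of $t(L_0+V)=\partial_{\bar\omega}^2+t(\Lop+V)$ is at least
$\frac12$. So, on each interval, an eigenvalue of the truncation is smaller than $\delta$ in modulus
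on a set of length at most $4\delta$. Take $\delta=CN^{-D-1}/T$ and sum over the $O(N^D)$
eigenvalues, over $N$ and over the intervals. Then integrate in $\bar\omega$.
\end{proof}

By $(b)$, $\Theta(\omega,0)$ is finite almost everywhere. We set $r(\omega)=c_0\Theta(\omega,0)^{-2}$.

\subsection{Proof of Theorem~\ref{thm:non}}

Fix an integer $A>54+9dD$.

\emph{The perturbative solution.} On functions on $\B$, the operator \eqref{Adef} reduces to
$-b\Delta_\B+\kappa|\mathsf J|^2$. So $L_0$ preserves the polynomials of degree at most any given
number. It has there finitely many eigenvalues $\lambda-(\omega\cdot k)^2$, with $\lambda\ge1$, and
none vanishes for almost every $\omega$. Define
\[
U_1=L_0^{-1}f_0\ ,\qquad U_i=-L_0^{-1}\sum_{0<i'<i}U_{i'}U_{i-i'}\ ,\qquad
U^*=\sum_{i=1}^{2A}\ep^iU_i\ .
\]
Then $L_0U^*+(U^*)^2=\ep f_0+O(\ep^{2A})$. The potential $V=2U^*$ equals $\ep V_\rho+O(\ep^2)$, with
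\[
\rho_{e,a}=\frac{2}{1+4pb+2\kappa-(\omega\cdot l_{e,a})^2}\ .
\]
This is admissible since $\kappa\ge200q$. So Proposition~\ref{prop:cokernel} provides $\Psi$.

For $\delta>0$, consider the set where the finitely many divisors above have modulus at least
$\delta$. Lemma~\ref{lem:apriori}$(b)$ applies to it when $\ep$ is small. Since $\delta$ is
arbitrary,
\begin{equation}\label{wegner}
\big|\{\omega\in\Omega:\Theta(\omega,V)>\ep^{-1/4}\}\big|\to0\qquad\text{as }\ep\to0\ .
\end{equation}

\emph{The necessary condition.} Let $N=\ep^{-d}$ and $f=f_0+\ep^{A-1}\chi$, where $\chi$ is uniformly
distributed on the unit sphere of the real functions in the range of $\pi_N$. Fix $\omega$ outside the
null sets above. Let $\ep$ be small, with $\Theta(\omega,V)\le\ep^{-1/4}$. Suppose that \eqref{hull}
has a solution with $\|U\|_s\le r(\omega)$ for some $\gamma\in[0,\ep^{2A}]$.

Since $\|L_0U+U^2\|_0\le C\ep$, Lemma~\ref{lem:apriori}$(a)$ with zero potential gives
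$\|U\|_0\le C\ep^{8/9}$. So the same lemma, with the potential $V$, applies to $w=U-U^*$. This function
solves
\begin{equation}\label{weq}
(L_0+V)w+w^2=\ep^A\chi+O(\ep^{2A})\qquad\text{in }L^2\ ,
\end{equation}
and we obtain $\|w\|_0\le\ep^{8(A-1)/9}$. By \eqref{interp},
\[
\|w^2\|_0\le C\ep^{14(A-1)/9}\ ,\qquad \|w\|_1\le C\ep^{2(A-1)/3}\ .
\]
Testing \eqref{weq} against $\Psi$ and using \eqref{Psi}, we find
$\ep^A|\langle\chi,\Psi\rangle|\le C\ep^{14(A-1)/9}$. Therefore
\[
|\langle\chi,\Psi\rangle|\le\ep^{A/18-3}\,\|\pi_N\Psi\|_0\ .
\]
The function $\Psi$ does not depend on $\chi$, and the sphere has dimension $O(N^D)$. So the last
inequality has probability at most $C\ep^{A/18-3-dD/2}$, which tends to $0$.

\emph{Choice of the forcing.} The set of $(\omega,\chi)$ for which such a solution exists is
measurable, since the least $H^s$ norm of a solution is lower semicontinuous. By \eqref{wegner} and
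dominated convergence, its measure tends to $0$. Thus there is $\ep_A>0$ such that, for every
$\ep<\ep_A$, some $\chi=\chi_{\ep,A}$ leaves a set of frequencies of measure at most $1/A$. We may
assume that $\bar\gamma(\ep)\le\ep^{2A}$ for $\ep<\ep_A$, and that $\ep_A$ decreases to $0$.

For $\ep_{A+1}\le\ep<\ep_A$ put $f_\ep=f_0+\ep^{A-1}\chi_{\ep,A}$, and put $f_\ep=f_0$ for the
remaining $\ep$. On that interval $|\C_\ep|\le1/A$, and $\|f_\ep-f_0\|_m\le\ep^{A-1-dm}$ for every
$m$. Since $A\to\infty$ as $\ep\to0$, the theorem follows. \qed

\appendix

\section{Three auxiliary lemmas}\label{app}

\subsection{Lattice points near a hyperplane}

\begin{lemma}\label{lem:lattice}
Let $d\ge100$. Almost every $\alpha\in\real^d$ satisfies $|\alpha\cdot k|\ge c|k|^{-d}$ for integer
$k\neq0$, and has the following property. For large $R$ and every $\bar k\in\real^d$ there is
$k\in\integer^d$, with odd entries, such that
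\[
|\alpha\cdot(k-\bar k)|\le R^{-70}\ ,\qquad |k-\bar k|=o(R)\quad\text{uniformly in }\bar k\ .
\]
\end{lemma}

\begin{proof}
Almost every $\alpha$ satisfies $|\alpha\cdot k|\ge c_\tau|k|^{-\tau}$ for all $\tau>d-1$. The body
$\mathcal Q=\{|z|\le R,\ |\alpha\cdot z|\le R^{-70}\}$ has volume $\simeq R^{d-71}$. Its successive
minima $m_1\le\dots\le m_d$ satisfy $m_1\ge cR^{-(\tau-70)/(\tau+1)}$. Minkowski's second theorem
\cite{Cas59} states that $m_1\cdots m_d\operatorname{vol}\mathcal Q\le2^d$. So
$m_d\le CR^{71-d}m_1^{1-d}$, which tends to $0$ if $\tau$ is close to $d-1$. Every translate of
$d\,m_d\mathcal Q$ meets $(1,\dots,1)+2\integer^d$.
\end{proof}

\subsection{Prescribing a ground state energy}

We use the harmonic approximation \cite{Sim83,HS84}, in the following form. Consider
$-\hbar^2\Delta+\mathcal U+\sum_{i\ge1}\hbar^iW_i$ on a flat torus. The sum is finite, the functions
are smooth, and $\mathcal U$ has a unique global minimum $\sigma_0$, which is non-degenerate. Then
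$(E_n-\mathcal U(\sigma_0))/\hbar$ converges to the $n$-th eigenvalue of
$-\Delta+\frac12\langle\mathcal U''(\sigma_0)\sigma,\sigma\rangle+W_1(\sigma_0)$. Moreover $E_0$ has an
asymptotic expansion in integer powers of $\hbar$.

The coefficients of this expansion come from Rayleigh--Schr\"odinger theory after rescaling by
$\sqrt\hbar$ around $\sigma_0$. They are smooth functions of finitely many derivatives of the data at
$\sigma_0$. The coefficient of $\hbar^i$ is $W_i(\sigma_0)$ plus a function of the jets of
$\mathcal U,W_1,\dots,W_{i-1}$. The remainders are bounded by means of quasimodes and the spectral gap,
so they are uniform in compact families.

\begin{lemma}\label{lem:program}
Let $F\ge3$ on a compact set $\mathcal Y\subset\real^m$, and let $F$ and $\N$ be smooth near
$\mathcal Y$. For every large $\kappa$ there are a flat torus $\Sigma$ and smooth functions
$\iota:\Sigma\to\real^m$, $W_0\ge1$, $W_1,\dots,W_{41}$, such that the eigenvalues
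$E_0<E_1\le\cdots$ of
\[
\Sop_{y,\hbar}=-\hbar^2\Delta_\Sigma+\kappa|y-\iota|^2+\sum_{i=0}^{41}\hbar^iW_i
\]
have the following properties as $\hbar\to0$, uniformly for $y$ near $\mathcal Y$.

{\rm (a)} $E_0=F(y)+\hbar\N(y)+O(\hbar^{42})$.

{\rm (b)} For each $n\ge1$, $E_n-E_0=\hbar(e_n(y)+o(1))$, where $e_n\ge c>0$ and
$\inf_ye_n(y)\to\infty$ as $n\to\infty$. Also $\partial_\hbar(E_n-E_0)=e_n(y)+o(1)$ for almost every
$\hbar$.

{\rm (c)} If $|y-y'|\le c\hbar$, the positive normalized ground states satisfy
$1-\langle\psi_y,\psi_{y'}\rangle\le C|y-y'|^2/\hbar$.
\end{lemma}

\begin{proof}
Extend $F$ and $\N$ to $\real^m$ so that $F\ge2$ and both are constant outside a compact set. For
large $\kappa$, the map $y\mapsto\sigma_y=y-\nabla F(y)/2\kappa$ is a diffeomorphism of $\real^m$.
Define
\[
W(\sigma_y)=F(y)-\kappa|y-\sigma_y|^2\ge1\ .
\]
Differentiating gives $\nabla W(\sigma_y)=\nabla F(y)$, so $W''$ is bounded independently of $\kappa$.
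Hence $\kappa|y-\sigma|^2+W(\sigma)$ is uniformly convex in $\sigma$, with minimum $F(y)$ at $\sigma_y$.

Take a ball containing the $\sigma_y$ for all $y$ near $\mathcal Y$, and embed the doubled ball in a
large flat torus $\Sigma$. Let $\iota$ be the identity on the doubled ball. Put $W_0=W\circ\iota+Z$,
where $Z$ is smooth, zero on the closed ball and positive outside it. Then
$\mathcal U=\kappa|y-\iota|^2+W_0$ satisfies
\begin{equation}\label{well}
\mathcal U(\sigma_y)=F(y)\ ,\qquad \mathcal U(\sigma)-F(y)\ge c\operatorname{dist}(\sigma,\sigma_y)^2\ .
\end{equation}
Since $y\mapsto\sigma_y$ is a diffeomorphism, we can choose $W_1,\dots,W_{41}$ one after the other so
that the coefficients of $E_0$ are $\N,0,\dots,0$. This proves (a). The first part of (b) is the
harmonic approximation.

By analytic perturbation theory, for almost every $\hbar$ there is a normalized eigenfunction $\psi$
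with
\[
\partial_\hbar E_n=2\hbar\|\nabla\psi\|^2+\langle\psi,W_1\psi\rangle+O(\hbar)\ .
\]
Take a sequence $\hbar\to0$ along which $y$ converges. Rescale $\psi$ by $\sqrt\hbar$ around
$\sigma_y$. By \eqref{well}, a subsequence converges in $L^2$ to an eigenfunction of the limiting
oscillator. The rescaled kinetic and potential energies are lower semicontinuous, and their sum
converges to that of the limit. So each converges, and the two limits are equal by the virial identity.
Hence $\partial_\hbar E_n=(E_n-F(y))/\hbar+o(1)$, for every $n\ge0$. This completes (b).

For (c), note that up to an additive constant
$\Sop_{y',\hbar}-\Sop_{y,\hbar}=-2\kappa(y'-y)\cdot(\iota-\sigma_y)$. If $c$ is small, the norm of this
perturbation is less than a quarter of $E_1-E_0$. Applied to $\psi_y$ it has norm
$O(|y-y'|\sqrt\hbar)$, by \eqref{well}. So the component of $\psi_y$ orthogonal to $\psi_{y'}$ is
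$O(|y-y'|/\sqrt\hbar)$.
\end{proof}

\subsection{A Chern band in a weak linear potential}

For $\nu\in\real^2\setminus\{0\}$, we consider on $\ell^2=\ell^2(\integer^2;\complex^\Gamma)$ the
multiplication operators
\[
\xi=\nu\cdot n\ ,\qquad \eta=\nu^\perp\cdot n/|\nu|\ .
\]
An operator has range $r_0$ if its entries vanish for $|n-n'|>r_0$.

\begin{lemma}\label{lem:pump}
Given $C_0,r_0,A\ge1$, the following holds for all small $g>0$, uniformly in the finite set $\Gamma$.
Let $H_*$ and $B$ be self-adjoint of range $r_0$, with $\|H_*\|\le C_0$ and $\|B\|\le g$. Assume that
$H_*$ commutes with translations, has no spectrum in $(-4g,4g)$, and has a negative bundle with
non-zero Chern number. Let $0<|\nu|\le g^6$ and $g^{3A}\le\beta\le g^5$.

Then there is $\psi$, supported in $|\xi|\le2C_0+4$ and with $\|\psi\|\le1$, such that for one of the
two signs
\[
\|(H_*+B+\xi\pm i\beta\eta)\psi\|\le\beta g^{-3}\ ,\qquad
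\|1_{|\eta|\le g^{-3}}\psi\|\ge\sqrt\beta\ .
\]
\end{lemma}

\begin{proof}
Put $H=H_*+B$. Constants depend only on $C_0,r_0,A$.

\emph{Step 1: an almost invariant projection.} We use the superadiabatic iteration (see
\cite{Nen93,JP93}). In this proof $\|T\|_a$ denotes the supremum of
$\|e^{z\cdot n}Te^{-z\cdot n}\|$ over $z\in\complex^2$, $|\operatorname{Re}z|\le a$. This norm is
submultiplicative, and Cauchy's estimate gives
\begin{equation}\label{cauchy}
\|[e\cdot n,T]\|_{a'}\le|e|\,\|T\|_a/(a-a')\ ,\qquad e\in\real^2,\ a'<a\ .
\end{equation}
Since the range is finite, we can fix $a=g/C$ so that conjugation by $e^{z\cdot n}$, with $z$ real and
$|z|\le a$, changes $H_*+tB$ by at most $g$ in norm, for all $t\in[0,1]$.

The circle with diameter $[-C_0-1,0]$ is at distance at least $3g$ from the spectrum of $H$. Let $Y$ be
self-adjoint, with $\|Y\|_{a'}\le g$ for some $a'\le a$. Then the resolvent of $H+Y$ on this circle has
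$\|\cdot\|_{a'}$ norm at most $1/g$. So the negative spectral projections $\Pi(Y)$ of such operators
$H+Y$ satisfy
\begin{equation}\label{riesz}
\|\Pi(Y)\|_{a'}\le Cg^{-1}\ ,\qquad \|\Pi(Y)-\Pi(Y')\|_{a'}\le Cg^{-2}\|Y-Y'\|_{a'}\ .
\end{equation}

Define $Y_0=0$, $\Pi_i=\Pi(Y_i)$ and $Y_{i+1}=[[\xi,\Pi_i],\Pi_i]$. Both $\xi-Y_{i+1}$ and $H+Y_i$
commute with $\Pi_i$. Hence
\[
[H+\xi,\Pi_i]=[Y_{i+1}-Y_i,\Pi_i]\ .
\]
Let $I=\lceil3A\rceil$ and $a_i=a(1-\frac i{2I+2})$. From \eqref{cauchy} and \eqref{riesz} we get
$\|Y_1\|_{a_1}\le C|\nu|g^{-3}\le g^2$ and, for $1\le i\le I$,
\[
\|Y_{i+1}-Y_i\|_{a_{i+1}}\le C|\nu|g^{-4}\|Y_i-Y_{i-1}\|_{a_i}\le g\,\|Y_i-Y_{i-1}\|_{a_i}\ .
\]
Thus $\|Y_i\|_{a_i}\le2g^2$ throughout, and $\Pi=\Pi_I$ satisfies
\begin{equation}\label{almost}
\|[H+\xi,\Pi]\|\le\beta\ ,\qquad \|[\eta,\Pi]\|\le Cg^{-2}\ .
\end{equation}

\emph{Step 2: the index.} Let $\ell^2_1=\{\psi:|n|\psi\in\ell^2\}$, which embeds compactly in $\ell^2$.
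Let $Z=\xi\pm i\beta\eta$, so that $|Z|$ is bounded above and below by positive multiples of $|n|$.
Consider
\[
\mathcal K_\pm=H+Z\Pi+\bar Z(1-\Pi)\ :\ \ell^2_1\to\ell^2\ .
\]
The commutators $[n,\Pi]$ are bounded. Therefore $\Pi Z^{-1}+(1-\Pi)\bar Z^{-1}$, with $Z^{-1}=0$ at
$n=0$, is an inverse modulo compact operators, and $\mathcal K_\pm$ is Fredholm.

The index does not change if we drop the compact term $H$. Nor does it change if we deform $\Pi$
through the negative projections of $H_*+t(B+Y_I)$, which depend continuously on $t\in[0,1]$ in the
norm $\|\cdot\|_{a/2}$. At $t=0$ we take the Fourier transform. Let $E$ be the negative bundle of
$H_*$. Up to terms of order zero, we obtain the direct sum of a Cauchy--Riemann operator on $E$, for a
constant complex structure on $\torus^2$, and one on $E^\perp$, for the conjugate structure.

By the Riemann--Roch theorem, the index of a Cauchy--Riemann operator on a bundle over a torus is its
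Chern number for the complex orientation. Passing from $E$ to $E^\perp$ reverses both the Chern class
and the orientation. So the indices of $\mathcal K_+$ and $\mathcal K_-$ are $2c_1(E)$ and $-2c_1(E)$,
in some order. One of these operators has a unit vector $\psi_0$ in its kernel.

By \eqref{almost}, $\|[\mathcal K_\pm,\Pi]\|\le C\beta g^{-2}$. Let $\psi_1$ be the larger of
$\Pi\psi_0$ and $(1-\Pi)\psi_0$, normalized. For a suitable sign,
\begin{equation}\label{error}
e:=(H+\xi\pm i\beta\eta)\psi_1\qquad\text{satisfies}\qquad \|e\|\le C\beta g^{-2}\ .
\end{equation}

\emph{Step 3: mass near the line $\eta=0$.} Take the imaginary part of the scalar product of
\eqref{error} with $\operatorname{sgn}(\eta)\psi_1$. The commutator $[H,\operatorname{sgn}\eta]$ is
supported in $|\eta|\le r_0$. With $m=\|1_{|\eta|\le g^{-3}}\psi_1\|$, we obtain
\[
\beta g^{-3}(1-m^2)\le\beta\langle\psi_1,|\eta|\psi_1\rangle\le C\beta g^{-2}+Cm^2\ .
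\]
For small $g$ this forces $m\ge2\sqrt\beta$.

\emph{Step 4: localization in $\xi$.} Let $b(t)=\|1_{|\xi|\ge t}\psi_1\|$. Since
$|\xi\pm i\beta\eta|\ge|\xi|$ and $\|H\|\le C_0+1$, equation \eqref{error} gives
\[
b(t)\le\tfrac12\|e\|+\tfrac12b(t-r_0|\nu|)\qquad\text{for }t\ge2C_0+2\ .
\]
Iterating $\lfloor1/(r_0|\nu|)\rfloor$ times, we get $b(2C_0+3)\le C\beta g^{-2}$. Set
$\psi=1_{|\xi|\le2C_0+4}\psi_1$. The cutoff increases the error in \eqref{error}, and decreases $m$, by
at most $C\beta g^{-2}$. Since $\beta\le g^5$, both required inequalities follow.
\end{proof}

\end{document}
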